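# Weak order two for the stochastic heat equation with multiplicative space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the nonlinear heat equation driven by multiplicative space-time white noise, the known weak convergence rates are one in space and one half in time, that is, twice the optimal strong rates. We show that this is not a barrier. The classical Crank–Nicolson finite difference scheme with mesh $h$ and time step proportional to $h^2$ has weak error $O(h^2|\log h|^3)$. This is four times its strong order and is optimal up to the logarithm. The proof rests on a dimension-free comparison principle. The same principle shows that the weak order is at least twice the strong order for spatially correlated noise rougher than white noise, in every dimension $d\ge2$ and up to the threshold of well-posedness.

## 1. Introduction

### 1.1 The equation and the scheme

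On $\mathbb T^d=(\mathbb R/\mathbb Z)^d$ consider
$$
\partial_tu=\Delta u+f(u)+\sigma(u)\dot W,\qquad u(0)=u_0\in C^\infty(\mathbb T^d),\qquad 0\le t\le T. \tag{1.1}
$$
The centred Gaussian noise has covariance $\delta_0(t-s)q(x-y)$. We consider two cases.

* **(W)** $d=1$ and $q=\delta_0$, which is space-time white noise. We then put $\beta=1$.
* **(R)** $d\ge2$, $q$ is positive definite, and $0\le q(x)\le C|x|^{-\beta}$ with $1\le\beta<2$.

For Lipschitz $f,\sigma$ there is a unique mild solution, with uniformly bounded moments. For Riesz kernels, $\beta<2$ is Dalang's condition [7].

Fix $\theta\in[0,1]$ and $\lambda>0$ with $2d\lambda(1-2\theta)<1$. Enlarging $T$, assume $T/\lambda\in\mathbb N$. Let $h=1/N$, $\tau=\lambda h^2$ and $\mathbb T_h=h\mathbb Z/\mathbb Z$. The grid is
$$
S_h=\{0,\tau,\dots,T\}\times\mathbb T_h^d .
$$
A site $z=(t_z,x_z)$ has the cell $C_z=[t_z,t_z+\tau)\times(x_z+[0,h)^d)$. With the standard discrete Laplacian $\Delta_h$, the $\theta$-scheme is $U^0=u_0$ and
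$$
(I-\theta\tau\Delta_h)U^{n+1}=(I+(1-\theta)\tau\Delta_h)U^n+\tau f(U^n)+h^{-d}\sigma(U^n)\,W(C_{(n\tau,\cdot)}). \tag{1.2}
$$
We write $U_h(n\tau,x)=U^n(x)$. The Crank–Nicolson scheme is the case $\theta=\frac12$, for which every $\lambda>0$ is allowed.

### 1.2 Previous results

In case (W), finite differences have strong error $O(h^{1/2}+\tau^{1/4})$ (Gyöngy [12]). Davie and Gaines [9] proved that this cannot be improved. For $\sigma(u)=u$, no method using $n$ fixed linear functionals of the noise has root-mean-square error $o(n^{-1/6})$.

The best weak rates for multiplicative white noise known to us are $h^{1-\varepsilon}$ in space and $\tau^{1/2-\varepsilon}$ in time.

* Debussche [10] and Andersson and Larsson [1] obtained them for essentially affine diffusion coefficients.
* Conus, Jentzen and Kurniawan [6] removed that restriction for spectral Galerkin approximations with four times Fréchet differentiable coefficients. They also proved that the rate $N^{-1}$ is sharp for that method. Jentzen and Kurniawan [15] treated Euler schemes.
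* Hefter, Jentzen and Kurniawan [14] and Bréhier and Debussche [3] covered pointwise nonlinearities $\sigma(u(x))$.

Recent work on Allen–Cahn equations with multiplicative trace-class noise [20] likewise obtains twice the strong order. For rougher noise, corresponding to $\beta>1$, the exponents in [6, Section 5] fall short of twice the strong order.

Higher orders are known for *additive* noise. See Bréhier and Vilmart [4] for invariant measures and Djurdjevac, Gerencsér and Kremp [11] for strong errors. Anzeletti, Gerencsér and Kremp [2] recently reached strong error $\tau^{1-\varepsilon}+h^{3/2-\varepsilon}$. The Davie–Gaines bound excludes such strong results for multiplicative noise.

### 1.3 New results

For $\Phi:\mathbb R^{S_h}\to\mathbb R$ and $\mathbf z=(z_1,\dots,z_j)$ write $\partial_{\mathbf z}=\partial_{z_1}\cdots\partial_{z_j}$. Put
$$
|\Phi|_k=\sum_{j=1}^k\sum_{\mathbf z\in S_h^j}\sup|\partial_{\mathbf z}\Phi|,\qquad \Lambda=\log(e/h).
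$$
We write $\Phi(u)$ for $\Phi(u|_{S_h})$. The seminorm is independent of $h$ for a fixed function of finitely many point values.

**Theorem 1 (weak order two).** *Assume (W) and $\theta=\frac12$. Let $f,\sigma$ be smooth, with bounded derivatives of every order $\ge1$.*

*(a) Let $\Phi\in C^3$ depend only on the values at grid times $T_1<\dots<T_m$, where $T_1\ge\delta>0$ and $T_{j+1}-T_j\ge\delta$. Then*
$$
|\mathbb E\Phi(U_h)-\mathbb E\Phi(u)|\le C\delta^{-1/2}|\Phi|_3\,h^2\Lambda^3,
$$
*with $C$ independent of $h$, $\delta$ and $\Phi$.*

*(b) Let $g_1,\dots,g_m\in C^\infty(\mathbb T)$. Let $\psi_j:\mathbb R\to\mathbb R$ and $\varphi:\mathbb R^m\to\mathbb R$ be smooth with polynomially bounded derivatives. Put*
$$
I_j=\int_{\mathbb T} g_j(x)\psi_j(u(T,x))\,dx,\qquad I^h_j(U_h)=h\sum_{x\in\mathbb T_h}g_j(x)\psi_j(U_h(T,x)).
$$
*Then $|\mathbb E\varphi(I^h(U_h))-\mathbb E\varphi(I)|\le Ch^2\Lambda^3$.*

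No nondegeneracy is assumed, and the parabolic Anderson model $\sigma(u)=u$ is included. Part (b) covers $\exp(-\|u(T)\|_{L^2}^2)$, the observable used for the Galerkin lower bound in [6, Section 7]. One sample costs $O(h^{-3})$ operations. Up to logarithms, bias $\varepsilon$ therefore costs $\varepsilon^{-3/2}$ per sample, compared with $\varepsilon^{-3}$ at the previous rates.

**Theorem 2 (rough noise).** *Assume (W) or (R), and let $\theta$ be any admissible value. Let $f,\sigma\in C^2$ have bounded first and second derivatives. For every $\Phi\in C^2(\mathbb R^{S_h})$,*
$$
|\mathbb E\Phi(U_h)-\mathbb E\Phi(u)|\le C|\Phi|_2\,\varepsilon_h,\qquad
\varepsilon_h=\begin{cases}h^{2-\beta},&1<\beta<2,\\ h\Lambda,&\beta=1.\end{cases}
$$

The strong order is $1-\beta/2$. For $\beta>1$, Theorem 2 doubles it with no loss, for functionals of the whole discrete path.

**Proposition 3 (sharpness).**

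*(i) The power $h^2$ in Theorem 1 cannot be improved.*

*(ii) In case (W) with $\theta\ne\frac12$, the weak error can be of exact order $h$.*

*(iii) For the periodic Riesz kernel, the exponent $2-\beta$ in Theorem 2 is optimal for all but at most one value of $\theta$.*

These results concern periodic boundary conditions, smooth initial data and the observables above. We do not claim an estimate uniform over all smooth functionals on $L^2$.

### 1.4 The method

A scheme whose one-point variance is wrong by $ch$ biases nonlinear functions of the solution at order $h$. For the linear equation, Crank–Nicolson gets this variance right up to $O(h^2)$. That fact is classical; see Chong and Walsh [5] for a related study. The content of Theorem 1 is that nonlinear multiplicative noise creates no other error of order below two.

We compare meshes $h$ and $2h$ by Gaussian interpolation, in the manner of Slepian and Kahane. The two schemes are driven by independent noises, so their pathwise distance never enters. We use the Kolmogorov equation, as in [18]. The pointwise estimates on its derivatives that limit earlier arguments are replaced by Lemma 5.

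The variables $X_s(z)$ below are those of the mild Itô formula [8], used for weak errors in [6]; see also [19]. The subtraction at the singularity in Lemma 7 is a device from renormalisation theory [13].

## 2. Kernel estimates

The notation $a\lesssim b$ allows a constant depending on the fixed data, but not on $h$, sites, times or $\Phi$. For a random variable, $Y\preceq b$ means $\|Y\|_p\le C_pb$ for every $p<\infty$. Such bounds can be multiplied, summed and integrated.

Put
$$
\ell(t)=(|t|+h^2)^{1/2},\qquad \omega_L(x)=L^{-d}(1+|x|/L)^{-d-2},
$$
where $|x|$ is the distance to $0$ on the torus. The weight $\omega_L(x)$ changes by a bounded factor if $L$ does, or if $x$ moves by $O(L)$. For $h\le L\lesssim1$,
$$
h^d\sum_{x\in\mathbb T_h^d}\Big(1+\frac{|x|}L\Big)\omega_L(x)\lesssim1,\qquad \int_0^T\frac{ds}{\ell(s-t)\,\ell(s-t')}\lesssim\Lambda. \tag{2.1}
$$
The second bound also holds for Riemann sums of step $\tau$. Splitting at $|x|=L$ gives $\omega_L*q\lesssim L^{-\beta}$, so for $0<L,L'\lesssim1$
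$$
\omega_L*q*\omega_{L'}\lesssim\max(L,L')^{-\beta}. \tag{2.2}
$$
The heat kernel satisfies $|\partial_t^i\nabla^jp_t|\lesssim t^{-i-j/2}\omega_{\sqrt t}$ for $t\le T$.

Let $Q=(I-\theta\tau\Delta_h)^{-1}(I+(1-\theta)\tau\Delta_h)$. For $n\ge1$ let $p^h_{n\tau}$ be the kernel of $Q^{n-1}(I-\theta\tau\Delta_h)^{-1}$ with respect to $h^d\sum_x$. Put $p^h_t=0$ for $t\le0$. Then
$$
U_h(z)=Q^{t_z/\tau}u_0(x_z)+\sum_{y\in S_h}p^h_{t_z-t_y}(x_z-x_y)\big[\tau h^df(U_h(y))+\sigma(U_h(y))W(C_y)\big]. \tag{2.3}
$$

**Lemma 4.** *Let $t=n\tau\in(0,T]$ and $L=\ell(t)$. The following hold at grid points.*

*(a) $|p_t^h-p_t|\lesssim h^2L^{-2}\omega_L$ and $|Q^nu_0-p_t*u_0|\lesssim h^2$.*

*(b) If $d=1$ and $\theta=\frac12$, then*
$$
\Big|\tau h\sum_{j=1}^n\sum_{\xi\in\mathbb T_h} p^h_{j\tau}(x-\xi)p^h_{j\tau}(x'-\xi)-\int_0^tp_{2s}(x-x')\,ds\Big|\lesssim \frac{h^2}L .
$$

*Proof.* (a) Put $m(\eta)=4\lambda\sum_i\sin^2(\eta_i/2)$. The symbol of $Q$ is $\hat Q=(1-(1-\theta)m)/(1+\theta m)$. The condition on $\lambda$ gives $|\hat Q(\eta)|\le e^{-c|\eta|^2}$ on $[-\pi,\pi]^d$. For small complex $\eta$ we have $\log\hat Q=-\lambda\,\eta\cdot\eta+O(|\eta|^4)$.

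The periodic function
$$
E_n(\eta)=\frac{\hat Q(\eta)^{n-1}}{1+\theta m(\eta)}-\sum_{j\in\mathbb Z^d}e^{-\lambda n|\eta+2\pi j|^2}
$$
satisfies $|\nabla^lE_n|\lesssim_l n^{l/2-1}e^{-cn|\eta|^2}$ on $[-\pi,\pi]^d$. Indeed, near $0$ its first term is
$$
\exp\big(-\lambda n\,\eta\cdot\eta+O(|\eta|^2+n|\eta|^4)\big),
$$
and we apply Cauchy's estimates on polydiscs of radius $c/\sqrt n$. The terms with $j\neq0$, and all terms away from $0$, are exponentially small in $n$.

Integration by parts bounds the $k$-th Fourier coefficient of $E_n$ by $Cn^{-1-d/2}(1+|k|/\sqrt n)^{-d-2}$. Multiplying by $h^{-d}$ and summing over $k\equiv x/h\pmod N$ gives the first claim.

The second claim follows by expanding $u_0$ in a Fourier series, since
$$
|\hat Q(2\pi kh)^n-e^{-4\pi^2|k|^2t}|\lesssim n|kh|^4\lesssim h^2|k|^4 .
$$

(b) Take $x'=0$. Put $\mu_k=4h^{-2}\sin^2(\pi kh)$ and $\hat Q_k=\hat Q(2\pi kh)$. For any admissible $\theta$, the discrete expression equals
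$$
t+\sum_{\substack{-N/2<k\le N/2\\k\ne0}}c_k(1-\hat Q_k^{2n})e^{2\pi ikx},\qquad c_k=\frac1{2\mu_k\big(1+(\theta-\frac12)\tau\mu_k\big)}. \tag{2.4}
$$
The integral equals $t+\sum_{k\ne0}(8\pi^2k^2)^{-1}(1-e^{-8\pi^2k^2t})e^{2\pi ikx}$. For $0<|k|\le N/2$,
$$
|c_k-(8\pi^2k^2)^{-1}|\lesssim h^2,\qquad|\hat Q_k^{2n}-e^{-8\pi^2k^2t}|\lesssim k^2h^2e^{-ck^2t}.
$$
Also $k^{-2}\le4h^2$ for $|k|\ge N/2$. So the time-dependent parts differ by at most $Ch^2\sum_{k\ne0}e^{-ck^2t}\lesssim h^2/L$.

For $\theta=\frac12$, the stationary parts are $g_h/2$ and $g/2$, where
$$
g_h(x)=\sum_{k\neq 0}\mu_k^{-1}e^{2\pi ikx},\qquad g(x)=\tfrac12\big(x^2-x+\tfrac16\big)\quad(0\le x\le1),
$$
with $k$ as in (2.4). Both solve $-\Delta_hg=h^{-1}1_{\{0\}}-1$ on the grid. Their grid means are $0$ and $h^2/12$. Hence $g_h=g-h^2/12$. ∎

To identify limits we use the classical strong estimate (compare [12, 17]). If $U_h$ is extended to be constant on cells, then
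$$
\sup_{t,x}\|U_h(t,x)-u(t,x)\|_2\lesssim h^{1-\beta/2}. \tag{2.5}
$$
Indeed, (2.3) is the mild equation with a kernel that is constant on cells. With $L=\ell(t-s)$, this kernel is $O(\omega_L)$, and it differs from $p_{t-s}$ by $O(hL^{-1}\omega_L)$ when $t-s\ge2\tau$. By (2.2), changing the kernel contributes $O(h^{2-\beta})$ to the squared error. Itô's isometry and the singular Gronwall inequality give (2.5).

## 3. A dimension-free comparison principle

Let $S$ be a finite set whose elements carry times $t_z\in[0,T]$. Let $f,\sigma$ be smooth with bounded derivatives of every order $\ge1$. Consider the equation in $\mathbb R^S$
$$
dX_s(z)=\sum_y\mathsf b_s(z,y)f(X_s(y))\,ds+\sum_y\sigma(X_s(y))\,\mathsf c_s(z,y)\cdot dB_s . \tag{3.1}
$$
Here $B$ is a finite-dimensional Brownian motion, and $X_0$ is deterministic with $|X_0(z)|\le C_0$. The coefficients $\mathsf b,\mathsf c$ are deterministic and piecewise constant in $s$. With $\varrho_s(z)=C_0(t_z-s)^{-\beta/4}1_{s<t_z}$, assume
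$$
\sum_y|\mathsf b_s(z,y)|\le\varrho_s(z),\qquad\sum_{y,y'}|\mathsf c_s(z,y)\cdot\mathsf c_s(z',y')|\le\varrho_s(z)\varrho_s(z'). \tag{3.2}
$$
Since $\beta<2$,
$$
\sup_{s,z}\int_0^se^{-\gamma(s-r)}\varrho_r(z)^2dr\le C_0^2\int_0^\infty e^{-\gamma r}r^{-\beta/2}dr\longrightarrow0\qquad(\gamma\to\infty). \tag{3.3}
$$
The Burkholder–Davis–Gundy inequality and (3.3), applied to $\sup_{s,z}e^{-\gamma s}\|X_s(z)\|_p$, give $X_s(z)\preceq1$ uniformly in $S$.

Let $\Phi$ be smooth with polynomially bounded derivatives, and put $v(s,\zeta)=\mathbb E[\Phi(X_T)\mid X_s=\zeta]$. We use standard finite-dimensional facts [16]. The flow of (3.1) is smooth and its derivatives have all moments. The function $v$ is smooth in $\zeta$ with polynomially bounded derivatives. It satisfies $(\partial_s+\mathcal L_s)v=0$ except at finitely many times, where $\mathcal L_s$ is the generator. Put
$$
\|\Phi\|_k=\sum_{j=1}^k\sum_{\mathbf z\in S^j}\|\partial_{\mathbf z}\Phi(X_T)\|_2\le|\Phi|_k .
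$$

Let $(A_s(\mathbf z))_{\mathbf z\in S^k}$ be adapted and right-continuous, with $A_{0-}=0$. Assume it is absolutely continuous apart from finitely many jumps at deterministic times, and that its total variation has all moments. Define
$$
\langle A\rangle=\mathbb E\sum_{\mathbf z\in S^k}\int_{[0,T]}\partial_{\mathbf z}v(s,X_s)\,dA_s(\mathbf z).
$$

**Lemma 5.** *We have*
$$
|\langle A\rangle|\le C\|\Phi\|_k\sup_{s,\mathbf z}\|A_s(\mathbf z)\|_2 .
$$
*The constant depends only on $k,C_0,\beta,T$ and the bounds on $f^{(j)},\sigma^{(j)}$ for $1\le j\le k$.*

*Proof.* For $\emptyset\ne I\subset\{1,\dots,k\}$, let $J^I_{r,s}(\mathbf z;y)$ be the derivative $\prod_{i\in I}\partial_{z_i}$ of the $y$-component of the flow from $r$ to $s$, evaluated at $X_r$. At $s=r$ it equals $1_{y=z_i}$ if $I=\{i\}$, and $0$ if $|I|>1$. It solves
$$
d_sJ^I_{r,s}(\mathbf z;y)=\sum_w\sum_{\{I_1,\dots,I_j\}}\prod_{l=1}^jJ^{I_l}_{r,s}(\mathbf z;w)\Big[f^{(j)}(X_s(w))\mathsf b_s(y,w)\,ds+\sigma^{(j)}(X_s(w))\mathsf c_s(y,w)\cdot dB_s\Big],
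$$
where the inner sum is over partitions of $I$.

For a partition $\pi=\{I_1,\dots,I_n\}$ of $\{1,\dots,k\}$ and $\mathbf y\in S^n$, put
$$
\Gamma^\pi_s(\mathbf y)=\sum_{\mathbf z}\int_{[0,s]}\prod_{l=1}^nJ_{r,s}^{I_l}(\mathbf z;y_l)\,dA_r(\mathbf z).
$$
The chain rule, the Markov property and adaptedness of $A$ give
$$
\langle A\rangle=\sum_\pi\sum_{\mathbf y}\mathbb E\big[\partial_{\mathbf y}\Phi(X_T)\Gamma_T^\pi(\mathbf y)\big]. \tag{3.4}
$$

Apply Itô's product rule to the product in $\Gamma^\pi$, and then the stochastic Fubini theorem, which applies because $A$ is adapted. The initial values contribute $A_s(\mathbf y)$ if $\pi$ consists of singletons, and zero otherwise. The rest is a sum of at most $C_k$ terms of the following three forms:
$$
\int_0^s\sum_w\mathsf b_r(y_l,w)f^{(j)}(X_r(w))\Gamma^{\pi'}_r(\mathbf y')\,dr,\qquad
\int_0^s\sum_w\sigma^{(j)}(X_r(w))\Gamma_r^{\pi'}(\mathbf y')\,\mathsf c_r(y_l,w)\cdot dB_r,
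$$
$$
\int_0^s\sum_{w,w'}\mathsf c_r(y_l,w)\cdot\mathsf c_r(y_{l'},w')\,\sigma^{(j)}(X_r(w))\sigma^{(j')}(X_r(w'))\Gamma_r^{\pi'}(\mathbf y')\,dr .
$$
Here $j,j'\ge1$ and $\pi'$ refines $\pi$. The tuple $\mathbf y'$ is obtained by replacing $y_l$ with $j$ copies of $w$ and, in the last form, $y_{l'}$ with $j'$ copies of $w'$.

Let $n(s)=\max_{\pi,\mathbf y}\|\Gamma_s^\pi(\mathbf y)\|_2$, which is bounded in $s$. By (3.2), the $L^2$ norms of the three terms are at most constant multiples of
$$
\int_0^s\varrho_r(y_l)n(r)\,dr,\qquad\Big(\int_0^s\varrho_r(y_l)^2n(r)^2dr\Big)^{1/2},\qquad\int_0^s\varrho_r(y_l)\varrho_r(y_{l'})n(r)\,dr .
$$
By (3.3) and Cauchy–Schwarz, for $\gamma$ large enough,
$$
\sup_se^{-\gamma s}n(s)\le\sup_{s,\mathbf z}\|A_s(\mathbf z)\|_2+\tfrac12\sup_se^{-\gamma s}n(s).
$$
Together with (3.4), this proves the lemma. ∎

Now take two systems (3.1)–(3.2), indexed by $i=0,1$, with the same $S,f,\sigma$. Denote their initial values by $\zeta^i$, their drifts by $b^i_s$, their diffusion matrices by $a^i_s$, and their generators by $\mathcal L^i_s$.

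For $\alpha\in[0,1]$ let $X^\alpha$ start at $(1-\alpha)\zeta^0+\alpha\zeta^1$ and have coefficients
$$
\mathsf b=(1-\alpha)\mathsf b^0+\alpha\mathsf b^1,\qquad\mathsf c=(\sqrt{1-\alpha}\,\mathsf c^0,\sqrt\alpha\,\mathsf c^1).
$$
This system satisfies (3.2), and its generator is $(1-\alpha)\mathcal L^0+\alpha\mathcal L^1$.

**Lemma 6.** *With $X=X^\alpha$ and $v=v^\alpha$,*
$$
\frac d{d\alpha}\mathbb E\Phi(X_T^\alpha)=\Big\langle\zeta^1-\zeta^0+\int_0^\cdot(b_r^1-b_r^0)(X_r)\,dr\Big\rangle+\frac12\Big\langle\int_0^\cdot(a_r^1-a_r^0)(X_r)\,dr\Big\rangle .
$$

*Proof.* Itô's formula for $v^\alpha(s,X_s^{\alpha'})$ shows that $\mathbb E\Phi(X^{\alpha'}_T)-\mathbb E\Phi(X_T^\alpha)$ equals
$$
v^\alpha(0,X_0^{\alpha'})-v^\alpha(0,X_0^\alpha)+(\alpha'-\alpha)\,\mathbb E\int_0^T(\mathcal L_s^1-\mathcal L_s^0)v^\alpha(s,X_s^{\alpha'})\,ds .
$$
Divide by $\alpha'-\alpha$, and use that $X^{\alpha'}\to X^\alpha$ in every $L^p$ as $\alpha'\to\alpha$. ∎

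**Reduction to two meshes.** For Theorems 1(a) and 2 it suffices to prove the stated bounds for
$$
\mathbb E\Phi(U_{2h})-\mathbb E\Phi(U_h),
$$
where $1/h$ is even and $\Phi$ depends only on the *coarse* sites $S_{2h}\subset S_h$. Indeed, refining the grid changes neither $|\Phi|_k$ nor $\delta$. We can therefore sum over the meshes $2^{-j}h$ and identify the limit by (2.5).

By mollification we may assume that $\Phi$ is smooth. The same applies to $f,\sigma$ in Theorem 2, whose proof uses only their values at $0$ and the bounds on two derivatives.

## 4. Proof of Theorem 2

Take $S=S_h$, and let $\bar z$ be the coarse site obtained by rounding $z$ down. Every coarse cell is a union of fine cells. Hence $U_h(z)$ and $U_{2h}(\bar z)$ both solve an equation of the form (2.3) on $S_h$, with respective kernels
$$
K^0(z,y)=p^h_{t_z-t_y}(x_z-x_y),\qquad K^1(z,y)=p^{2h}_{t_{\bar z}-t_{\bar y}}(x_{\bar z}-x_{\bar y}).
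$$
Both kernels vanish for $t_y\ge t_z$. With $L=\ell(t_z-t_y)$, Lemma 4(a) gives
$$
|K^i|\lesssim\omega_L(x_z-x_y),\qquad|K^1-K^0|\lesssim hL^{-1}\omega_L(x_z-x_y).
$$
The initial terms $\zeta^0,\zeta^1$ differ by $O(h)$.

Choose vectors $e_x$ whose inner products $e_x\cdot e_{x'}$ are the integrals of $q$ over the corresponding pairs of spatial cells. In law, the two schemes are the terminal values of (3.1) with
$$
\mathsf b^i_s(z,y)=h^dK^i(z,y)1_{[t_y,t_y+\tau)}(s),\qquad\mathsf c^i_s(z,y)=K^i(z,y)1_{[t_y,t_y+\tau)}(s)\,e_{x_y}.
$$
Condition (3.2) follows from (2.1) and (2.2). So do the bounds
$$
(b^1_s-b^0_s)(X_s)(z)\preceq \frac h{\ell(t_z-s)},\qquad(a^1_s-a^0_s)(X_s)(z,z')\preceq\frac h{\ell(t_z-s)^{1+\beta}}+\frac h{\ell(t_{z'}-s)^{1+\beta}} .
$$
Their time integrals are $O(h)$ and $O(\varepsilon_h)$. Lemmas 5 and 6 finish the proof. ∎

## 5. Proof of Theorem 1

Assume (W) and $\theta=\frac12$, and take $S=S_h$. Rounding to the coarse grid loses a power of $h$, so we extend the coarse scheme differently.

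### 5.1 An interpolation that preserves the variance

For $i=0,1$ let $h_i=2^ih$, and let $\lfloor s\rfloor_i$ be $s$ rounded down to a multiple of $4^i\tau$. For $z\in S_{h_i}$ and $\xi\in\mathbb T_{h_i}$ put
$$
K^i(z;s,\xi)=p^{h_i}_{t_z-\lfloor s\rfloor_i}(x_z-\xi)\,1_{s<t_z}.
$$
For all $z\in S$ put $P(z;s,\xi)=p_{t_z-\lfloor s\rfloor_0}(x_z-\xi)1_{s<t_z}$.

If $z$ is not coarse, define $K^1(z;s,\xi)=c(z,s)P(z;s,\xi)$, with $c(z,s)\ge0$ chosen so that
$$
2h\sum_{\xi\in\mathbb T_{2h}}K^1(z;s,\xi)^2=h\sum_{\xi\in\mathbb T_h}K^0(z;s,\xi)^2 . \tag{5.1}
$$

Every function $G$ on $\mathbb T_h$ satisfies
$$
2h\sum_{\mathbb T_{2h}}G-h\sum_{\mathbb T_h}G=-\frac{h^3}2\sum_{\mathbb T_{2h}}\Delta_hG . \tag{5.2}
$$
Let $s<t_z$ and $L=\ell(t_z-s)$. By (5.2) and Lemma 4(a), the right side of (5.1) differs from $2h\sum_{\mathbb T_{2h}} P^2$ by $O(h^2L^{-3})$. The latter sum is $\gtrsim L^{-1}$. Hence $|c-1|\le|c^2-1|\lesssim h^2L^{-2}$. Consequently, for both $i$ and all $z\in S$,
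$$
|K^i(z;s,\xi)-P(z;s,\xi)|\lesssim h^2L^{-2}\omega_L(x_z-\xi). \tag{5.3}
$$

Let $V(t)=\int_0^{t\vee 0}p_{2s}(0)\,ds$. Lemma 4(b) and (5.1) give
$$
\int_r^Th_i\sum_\xi K^i(z;s,\xi)^2ds=V(t_z-r)+O\big(h^2/\ell(t_z-r)\big). \tag{5.4}
$$
This holds for every $r\in[0,T]$, because an incomplete time step contributes $O(h^2/\ell(t_z-r))$ to either side.

Let $\zeta^i(z)$ be the initial term of (2.3) for mesh $h_i$. At non-coarse sites put $\zeta^1(z)=p_{t_z}*u_0(x_z)$. Both $\zeta^0$ and $\zeta^1$ equal $p_t*u_0+O(h^2)$.

We now write out the interpolated system of Section 3. Let $\xi$ range over the disjoint union $\mathbb T_h\sqcup\mathbb T_{2h}$. Put $m_\xi=(1-\alpha)h$ on the first part and $m_\xi=2\alpha h$ on the second, so that $\sum_\xi m_\xi=1$. On part $i$ put $K=K^i$ and $w(s,\xi)=(\lfloor s\rfloor_i,\xi)\in S$. Then
$$
dX_s(z)=\sum_\xi K(z;s,\xi)\,dZ_s^\xi,\qquad dZ^\xi_s=m_\xi f(X_s(w))\,ds+\sqrt{m_\xi}\,\sigma(X_s(w))\,dB_s^\xi, \tag{5.5}
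$$
where $w=w(s,\xi)$ and the $B^\xi$ are independent. Condition (3.2) follows from (5.3).

The variable $X_s(z)$ is constant for $s\ge t_z$, and we call its final value $X(z)$. At $\alpha=0$ the field $X$ has the law of $U_h$. At $\alpha=1$ its restriction to the coarse sites has the law of $U_{2h}$. All estimates below are uniform in $\alpha$.

The generator is
$$
\mathcal L_s=\sum_\xi m_\xi\Big(f(\zeta(w))\mathcal D+\tfrac12\sigma^2(\zeta(w))\mathcal D^2\Big),\qquad\mathcal D=\mathcal D_{s,\xi}=\sum_zK(z;s,\xi)\partial_z . \tag{5.6}
$$
It commutes with $\partial_z$ when $s<t_z$.

For a tuple $\mathbf z$, let $z_*=(t_*,x_*)$ be a component with the smallest time. Then $\partial_{\mathbf z}v(s,X_s)$ is a martingale on $[0,t_*]$, and there
$$
d\,\partial_{\mathbf z}v(s,X_s)=\sum_\xi\sqrt{m_\xi}\,\sigma(X(w))\,\mathcal D\partial_{\mathbf z}v(s,X_s)\,dB^\xi_s . \tag{5.7}
$$
Using this martingale property, Lemma 6 becomes
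$$
\frac d{d\alpha}\mathbb E\Phi(X_T^\alpha)=\langle\zeta^1-\zeta^0\rangle+\mathcal E_1(f)+\tfrac12\mathcal E_2(\sigma^2), \tag{5.8}
$$
where
$$
\mathcal E_k(\psi)=\sum_{\mathbf z\in S^k}\mathbb E\big[\nu_{\mathbf z}(\psi(X))\,\partial_{\mathbf z}v(t_*,X_{t_*})\big],
$$
$$
\nu_{\mathbf z}(G)=\sum_{i=0}^1(-1)^{i+1}\int_0^{t_*}h_i\sum_{\xi\in\mathbb T_{h_i}}\prod_{j=1}^kK^i(z_j;s,\xi)\,G(\lfloor s\rfloor_i,\xi)\,ds .
$$
The first term in (5.8) is $O(h^2\|\Phi\|_1)$ by Lemma 5. The functional $\nu_{\mathbf z}$ is a second-order quadrature error, but it acts on the rough field $\psi(X)$. We next represent that field through smoother functions.

### 5.2 The structure of $\psi(X)$

For a function $G$ on $S$, let $\nabla_hG$ and $\nabla_\tau G$ be the forward difference quotients in space and time, with $\nabla_\tau G=0$ at time $T$. For $L\ge h$ define, pointwise,
$$
[G]_L=|G|+L|\nabla_hG|+L^2\big(|\Delta_hG|+|\nabla_\tau G|\big).
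$$
This quantity controls the values at the neighbouring sites involved. It also controls $L$ times the backward quotient $\nabla_hG-h\Delta_hG$. The discrete Leibniz rule therefore gives, for $L,D\ge h$ with $L\lesssim D$,
$$
[GH]_D\lesssim[G]_L\Big(\frac{D^2}{L^2}|H|+\frac DL[H]_D\Big). \tag{5.9}
$$
In particular $[GH]_L\lesssim[G]_L[H]_L$. By Taylor's formula, $[\phi(G)]_L\lesssim(1+[G]_L)^C$ if $\phi$ is smooth with polynomially bounded derivatives. The same holds for vector-valued $G$.

With $L=\ell(t_y-s)$, (5.3) implies
$$
[K(\cdot\,;s,\xi)]_L(y)\lesssim\omega_L(x_y-\xi). \tag{5.10}
$$
Indeed, the left side vanishes for $t_y\le s-\tau$. When $L\lesssim h$, the size bound on $K$ suffices. Otherwise use the derivative bounds for $p$, and note that $[\,\cdot\,]_L$ enlarges the error in (5.3) by at most $CL^2/h^2$.

It follows that
$$
[X_r]_{\ell(t_y-r)}(y)\preceq1\qquad\text{whenever }t_y>r-4\tau. \tag{5.11}
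$$
To see this, note that $[X_0]_1\lesssim1$ and that $\ell(t_y-r)\lesssim\ell(t_y-s)$ for $s\le r$. Apply each difference operator to (5.5). Then use (5.10), the Burkholder–Davis–Gundy inequality and $\int_0^T\ell(t_y-s)^{-1}ds\lesssim1$.

For a random function $F$ on $S\times S$ define
$$
\mathcal R_rF(y)=\int_r^T\sum_\xi m_\xi K(y;s,\xi)^2F(y,w(s,\xi))\,ds .
$$

**Lemma 7.** *Let $a\in\{0,1\}$ and $D_y=\ell(t_y-r)$. Suppose that*
$$
[F(\cdot,w)]_{D_y}(y)+[F(y,\cdot)]_{D_w}(w)\preceq D_y^{-a}+D_w^{-a}\qquad\text{for }t_y,t_w>r-4\tau. \tag{5.12}
$$
*Then $[\mathcal R_rF]_{D_y}(y)\preceq\Lambda D_y^{1-a}$.*

*Proof.* Fix $y=(t,x)$ and put $D=D_y$. We may assume $t>r-\tau$, since otherwise the left side vanishes. Regard $c=F(y,y)$ as a constant and write
$$
\mathcal R_rF=c\,\mathcal R_r1+\mathcal R_r(F-c).
$$
By (5.4) and $V'(s)\lesssim s^{-1/2}$, we have $[\mathcal R_r1]_D(y)\lesssim D$. So the first term contributes $\preceq D^{1-a}$.

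In the second term only $r\le s<t+\tau$ matters. Put $L=\ell(t-s)\lesssim D$ and $w=w(s,\xi)$. Then $t_w\le t$ and $D_w\asymp\ell(s-r)$. We claim that
$$
F(y,w)-c\preceq\frac{|x-\xi|+L}D\,(D^{-a}+D_w^{-a}).
$$
If $t-r\le16\tau$ or $s\le(t+r)/2$, then $L\gtrsim D$ and the claim follows directly from (5.12). Otherwise every time between $t_w$ and $t$ is at distance $\asymp D^2$ from $r$. Summing differences in the second argument along a lattice path from $w$ to $y$ gives the bound $D^{-a}(|x-\xi|/D+L^2/D^2)$. This proves the claim.

Apply (5.9) with $G=K(\cdot\,;s,\xi)^2$ and $H=F(\cdot,w)-c$. By (5.10), $[G]_L\lesssim L^{-1}\omega_L(x-\xi)$. Summing over $\xi$ with (2.1) gives
$$
[\mathcal R_r(F-c)]_D(y)\preceq D\int_r^{t+\tau}\frac{D^{-a}+\ell(s-r)^{-a}}{\ell(t-s)^2}\,ds\lesssim\Lambda D^{1-a}.
$$
The last step follows by splitting the integral at its midpoint. ∎

Call a random function $G$ on $S$ **$r$-heatlike** if it is $\mathcal F_r$-measurable, vanishes at times $t\le r$, and satisfies
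$$
\max_x\big\|[G]_{\ell(t-r)}(t,x)\big\|_p\lesssim_p\frac\Lambda{\ell(t-r)},\qquad h\sum_x\big\|[G]_{\ell(t-r)}(t,x)\big\|_p\lesssim_p\Lambda \tag{5.13}
$$
for all $t$ and $p$. For a family of functions, the constants must be uniform.

**Lemma 8.** *Let $\psi$ be smooth with polynomially bounded derivatives. Then*
$$
\psi(X(y))=Y(y)+\sum_\xi\int_0^TM_{r,\xi}(y)\,dZ^\xi_r+\int_0^TM'_r(y)\,dr,
$$
*where $M_{r,\xi}$ and $M'_r$ are $r$-heatlike, and $Y$ is deterministic with*
$$
|Y|+|\nabla_hY|+\ell(t)\big(|\Delta_hY|+|\nabla_\tau Y|\big)\lesssim\Lambda. \tag{5.14}
$$

*Proof.* Put $\Psi(a,b)=\frac12\psi''(a)\sigma^2(b)$. Itô's formula gives
$$
\begin{aligned}
\psi(X(y))={}&\psi(X_0(y))+\sum_\xi\int_0^T\psi'(X_r(y))K(y;r,\xi)\,dZ_r^\xi\\
&+\int_0^T\sum_\xi m_\xi K(y;s,\xi)^2\,\Psi\big(X_s(y),X_s(w(s,\xi))\big)\,ds .
\end{aligned}
$$
For fixed sites $y,w$, a second application gives
$$
\Psi(X_s(y),X_s(w))=F^0(y,w)+\sum_\xi\int_0^sF^1_{r,\xi}(y,w)\,dZ_r^\xi+\int_0^sF_r^2(y,w)\,dr,
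$$
where
$$
\begin{aligned}
F^0&=\Psi(X_0(y),X_0(w)),\\
F^1_{r,\xi}&=\Psi_1K(y;r,\xi)+\Psi_2K(w;r,\xi),\\
F_r^2&=\tfrac12\Psi_{11}a_r(y,y)+\Psi_{12}a_r(y,w)+\tfrac12\Psi_{22}a_r(w,w).
\end{aligned}
$$
The partial derivatives of $\Psi$ are evaluated at $(X_r(y),X_r(w))$, and
$$
a_r(y,y')=\sum_\xi m_\xi K(y;r,\xi)K(y';r,\xi)\,\sigma^2(X(w(r,\xi))).
$$
By stochastic Fubini, the representation holds with
$$
Y=\psi(X_0)+\mathcal R_0F^0,\qquad M_{r,\xi}=\psi'(X_r)K(\cdot\,;r,\xi)+\mathcal R_rF^1_{r,\xi},\qquad M'_r=\mathcal R_rF_r^2 .
$$
The last two functions are $\mathcal F_r$-measurable and vanish at times $t\le r$.

Use (5.10), (5.11), the product and chain rules, $\omega_L\le1/L$ and $\sum_\xi m_\xi\omega_L\lesssim1$. They show that $F^0$ satisfies (5.12) with $a=0$ and $r=0$, and that $F^1_{r,\xi}$ and $F_r^2$ satisfy it with $a=1$.

Lemma 7 now gives $[\mathcal R_0F^0]_{\ell(t)}\lesssim\Lambda\ell(t)$. Together with $[\psi(X_0)]_1\lesssim1$, this proves (5.14). The lemma also gives
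$$
[\mathcal R_rF^1_{r,\xi}]_{\ell(t-r)}+[\mathcal R_rF^2_r]_{\ell(t-r)}\preceq\Lambda,
$$
which implies (5.13) for these two functions. Finally, $\psi'(X_r)K(\cdot\,;r,\xi)$ satisfies (5.13) by (5.10) and (5.11). ∎

### 5.3 Quadrature

Fix $\mathbf z\in S^k$ with $k\in\{1,2\}$. For $t<t_*$ put $L=\ell(t_*-t)$. Put $L'=\ell(\max_jt_{z_j}-t)$ if $k=2$, and $L'=1$ if $k=1$. In both cases $L\lesssim L'$. We claim that
$$
|\nu_{\mathbf z}(G)|\lesssim h^2\sum_{(t,x)\in S,\ t<t_*}\tau h\,\frac{\omega_L(x-x_*)}{L^2L'}\,[G]_L(t,x). \tag{5.15}
$$

Let $g(t,x)=\prod_jP(z_j;t,x)$. Its $l$-th spatial derivative is $O(L^{-l}\omega_L(x-x_*)/L')$. We estimate $\nu_{\mathbf z}(G)$ in three steps, each of which contributes at most the right side of (5.15).

1. In the coarse term, replace $G(\lfloor s\rfloor_1,\xi)$ by $G(\lfloor s\rfloor_0,\xi)$. The difference consists of at most three increments $\tau\nabla_\tau G$, at sites with comparable weights.
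2. Replace both products $\prod_jK^i$ by $g$. By (5.3), the error in each product is $O(h^2\omega_L/(L^2L'))$.
3. At each fine time, apply (5.2) to $gG$ and use the Leibniz rule.

Define $\tilde\nu_{\mathbf z}(G)=\nu_{\mathbf z}(G-G(z_*))$.

**Lemma 9.** *If $Y$ satisfies (5.14), then $|\tilde\nu_{\mathbf z}(Y)|\lesssim h^2\Lambda^2$. If $G$ is $r$-heatlike, then*
$$
\tilde\nu_{\mathbf z}(G)\preceq h^2\Lambda^2\,\ell(t_*-r)^{-2}\,1_{r<t_*}.
$$

*Proof.* We use (5.15) with $L'$ replaced by $L$. Summing differences in (5.14) gives $|Y(t,x)-Y(z_*)|\lesssim\Lambda(|x-x_*|+L)$. Thus
$$
[Y-Y(z_*)]_L\lesssim\Lambda\big(|x-x_*|+L+L^2/\ell(t)\big).
$$
By (2.1),
$$
|\tilde\nu_{\mathbf z}(Y)|\lesssim h^2\Lambda\sum_t\tau\big(L^{-2}+L^{-1}\ell(t)^{-1}\big)\lesssim h^2\Lambda^2 .
$$

For the second claim, the left side is zero if $r\ge t_*$. Let $r<t_*$ and $D=\ell(t_*-r)$. Split the sum in (5.15) at $t=(r+t_*)/2$.

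For $t\ge(r+t_*)/2$ we have $\ell(t-r)\asymp D\ge L$. The first bound in (5.13) gives
$$
[G-G(z_*)]_L\preceq\Lambda D^{-2}(|x-x_*|+L).
$$
This region contributes $\preceq h^2\Lambda D^{-2}\sum_t\tau L^{-2}\lesssim h^2\Lambda^2D^{-2}$.

For $t<(r+t_*)/2$ we have $L\gtrsim D$, and we treat $G(z_*)$ and $G$ separately. The constant $G(z_*)\preceq\Lambda/D$ contributes
$$
\preceq h^2\Lambda D^{-1}\sum_{t<(r+t_*)/2}\tau L^{-3}\lesssim h^2\Lambda D^{-2}.
$$
The function $G$ contributes only for $t>r-\tau$. There $L\asymp D$ and $[G]_L\lesssim D^2\ell(t-r)^{-2}[G]_{\ell(t-r)}$. By $\omega_L\lesssim1/D$ and the second bound in (5.13), its contribution is
$$
\preceq h^2\Lambda D^{-2}\sum_t\tau\,\ell(t-r)^{-2}\lesssim h^2\Lambda^2D^{-2}.\qquad∎
$$

Apply $\tilde\nu_{\mathbf z}$ to the representation in Lemma 8. By Lemma 9, (2.1) and $\sum_\xi m_\xi=1$,
$$
\nu_{\mathbf z}(\psi(X))=R(\mathbf z)+\rho(\mathbf z)+\sum_\xi\int_0^{t_*}\kappa_{\mathbf z}(r,\xi)\sqrt{m_\xi}\,dB_r^\xi, \tag{5.16}
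$$
where
$$
R(\mathbf z)=\nu_{\mathbf z}(1)\psi(X(z_*)),\qquad\rho(\mathbf z)\preceq h^2\Lambda^3,\qquad\kappa_{\mathbf z}(r,\xi)\preceq h^2\Lambda^2\ell(t_*-r)^{-2}.
$$
Both $R(\mathbf z)$ and $\rho(\mathbf z)$ are $\mathcal F_{t_*}$-measurable, and $\kappa_{\mathbf z}$ is adapted.

Taking $G=1$ in (5.15) gives
$$
R(z)\preceq h^2\Lambda,\qquad R(z,z')\preceq h^2\Lambda/\ell(t_z-t_{z'}). \tag{5.17}
$$
At equal times the second bound is only of order $h\Lambda$. Here the Crank–Nicolson covariance gives the needed improvement. By (5.4) and Lemma 4(b),
$$
R(z,z')\preceq h^2/\ell(t_z)\qquad\text{if $z=z'$, or if $z,z'$ are coarse and $t_z=t_{z'}$.} \tag{5.18}
$$

### 5.4 Proof of part (a)

Insert (5.16) into $\mathcal E_k(\psi)$.

**The uniformly small terms.** Lemma 5, applied to $A_s(\mathbf z)=\rho(\mathbf z)1_{s\ge t_*}$, bounds the contribution of $\rho$ by $Ch^2\Lambda^3\|\Phi\|_2$. By (5.17), the same argument handles $R$ when $k=1$.

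**The stochastic integral.** By (5.7) and Itô's isometry, its contribution is $\langle A\rangle$ for the following tensor of order $k+1$:
$$
A_s(\mathbf z,z'')=\int_0^{s\wedge t_*}\sum_\xi m_\xi\,\kappa_{\mathbf z}(r,\xi)\,\sigma(X(w(r,\xi)))\,K(z'';r,\xi)\,dr . \tag{5.19}
$$
Since $\sum_\xi m_\xi|K|\lesssim1$, we have $A_s\preceq h^2\Lambda^3$. Lemma 5 gives the bound $Ch^2\Lambda^3\|\Phi\|_3$.

**The term $R$ for $k=2$.** Differentiating the Kolmogorov equation gives
$$
(\partial_s+\mathcal L_s)\partial_{\mathbf z}v=-(\partial_{\mathbf z}\mathcal L_s-\mathcal L_s\partial_{\mathbf z})v .
$$
The commutator vanishes for $s<t_*$. By Itô's formula on $[t_*,T]$, the contribution of $R$ equals
$$
\sum_{\mathbf z}\mathbb E\big[R(\mathbf z)\partial_{\mathbf z}\Phi(X_T)\big]+\mathbb E\int_0^T\mathcal C_sv(s,X_s)\,ds, \tag{5.20}
$$
where $\mathcal C_s=\sum_{\mathbf z}R(\mathbf z)(\partial_{\mathbf z}\mathcal L_s-\mathcal L_s\partial_{\mathbf z})$.

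The first sum involves only coarse sites at the observation times. By (5.17) for distinct times and (5.18) for equal times, it is $O(h^2\Lambda\delta^{-1/2}\|\Phi\|_2)$.

By (5.6), with $w=w(s,\xi)$ and coefficients evaluated at $X(w)$,
$$
\begin{aligned}
\mathcal C_s=\sum_\xi m_\xi\Big\{&R(w,w)\big(f''\mathcal D+\tfrac12(\sigma^2)''\mathcal D^2\big)\\
&+\sum_z\big(R(w,z)+R(z,w)\big)\big(f'\mathcal D+\tfrac12(\sigma^2)'\mathcal D^2\big)\partial_z\Big\}.
\end{aligned}
$$
Its coefficients are adapted, because $t_w\le s$. We have
$$
R(w,w)\preceq \frac{h^2}{\ell(s)},\qquad |R(w,z)|+|R(z,w)|\preceq \frac{h^2\Lambda}{\ell(t_z-s)},
$$
$$
\sum_\xi m_\xi|K(z';s,\xi)|+\sum_\xi m_\xi|K(z';s,\xi)K(z'';s,\xi)|\lesssim\frac1{\ell(t_{z'}-s)} .
$$
So the coefficient of each derivative of order one, two or three in $\mathcal C_s$ is a sum of boundedly many terms, each satisfying
$$
\preceq h^2\Lambda\,\ell(s-t)^{-1}\ell(s-t')^{-1}
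$$
with $t,t'$ independent of $s$. By (2.1), its integral over any time interval is $\preceq h^2\Lambda^2$. Lemma 5 bounds the second term in (5.20) by $Ch^2\Lambda^2\|\Phi\|_3$.

Integrating (5.8) over $\alpha$ gives
$$
|\mathbb E\Phi(U_{2h})-\mathbb E\Phi(U_h)|\lesssim\delta^{-1/2}h^2\Lambda^3\sup_\alpha\|\Phi\|_3 . \tag{5.21}
$$
Since $\|\Phi\|_3\le|\Phi|_3$, the reduction at the end of Section 3 proves part (a). ∎

### 5.5 Proof of part (b)

For $\Phi=\varphi\circ I^{2h}$, the chain rule and $X(z)\preceq1$ give $\sup_\alpha\|\Phi\|_3\lesssim1$. By (5.21),
$$
\mathbb E\varphi(I^{2h}(U_{2h}))-\mathbb E\varphi(I^{2h}(U_h))=O(h^2\Lambda^3).
$$
It remains to change the Riemann sum. Take $\alpha=0$ and put $\Xi=I^{2h}(X)-I^h(X)$. By (5.2),
$$
\Xi_j=-\frac{h^3}2\sum_{x\in\mathbb T_{2h}}\Delta_h\big(g_j\psi_j(X)\big)(T,x).
$$
Lemma 8 and the second bound in (5.13) give
$$
\Xi_j=\rho_j+\sum_\xi\int_0^T\kappa_j(r,\xi)\sqrt{m_\xi}\,dB_r^\xi,\qquad\rho_j\preceq h^2\Lambda^2,\qquad\kappa_j\preceq \frac{h^2\Lambda}{\ell(T-r)^{2}} .
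$$
In particular $\Xi_j\preceq h\Lambda$. Taylor's formula yields
$$
\mathbb E\varphi(I^{2h}(X))-\mathbb E\varphi(I^h(X))=\sum_j\mathbb E\big[\partial_j\varphi(I^h(X))\,(\Xi_j-\rho_j)\big]+O(h^2\Lambda^2).
$$
For the $j$-th term, take the test function $\partial_j\varphi\circ I^h$. Apply (5.7) and (5.19) with the empty tuple $\mathbf z$ and $t_*=T$. Lemma 5 with $k=1$ bounds that term by $Ch^2\Lambda^2$.

Thus $\mathbb E\varphi(I^h(U_h))$ changes by $O(h^2\Lambda^3)$ when the mesh is halved. It converges to $\mathbb E\varphi(I)$ by (2.5) and the moment bounds. Summing over dyadic refinements proves part (b). ∎

## 6. Proof of Proposition 3

(i) Take $f=\sigma=0$ and $u_0(x)=\cos2\pi x$. Then $u(T,0)=e^{-4\pi^2T}$, while
$$
U_h(T,0)=\exp\big(-T\mu_1+O(h^4)\big),\qquad \mu_1=4\pi^2-\tfrac43\pi^4h^2+O(h^4).
$$
The error has exact order $h^2$.

For (ii) and (iii) take $f=0$, $\sigma=1$, $u_0=0$ and $\Phi(\zeta)=\cos\zeta(T,0)$. A centred Gaussian variable $Z$ satisfies $\mathbb E\cos Z=e^{-\operatorname{Var}Z/2}$. So the weak error is comparable to the error in the variance.

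(ii) By (2.4) and the proof of Lemma 4(b), the variance error is
$$
-\frac{(\theta-\frac12)\tau}2\sum_{k\ne0}\frac1{1+(\theta-\frac12)\tau\mu_k}+O(h^2).
$$
The $N-1$ summands are bounded above and below by positive constants. For $\theta\ne\frac12$ the error therefore has exact order $h$.

(iii) Let $\hat q(k)=|k|^{\beta-d}$ for $k\ne0$, with $\hat q(0)$ large enough that $q\ge0$. The cell-averaged noise has spectrum
$$
\hat q_h(k)=\sum_{j\in\mathbb Z^d}\hat q(k+Nj)\prod_i\operatorname{sinc}^2\big(\pi(k_ih+j_i)\big).
$$
Thus $|k|^{\beta-d}\lesssim\hat q_h(k)\lesssim1$ for $0\neq k\in(-N/2,N/2]^d$. The variance of $U_h(T,0)$ is
$$
T\hat q_h(0)+\sum_{k\ne0}\hat q_h(k)\,c_k\big(1-\hat Q_k^{2T/\tau}\big),
$$
with $c_k$ as in (2.4) and $\mu_k=4h^{-2}\sum_i\sin^2(\pi k_ih)$.

For admissible $\theta<\theta'$ we have $c_k(\theta)-c_k(\theta')\gtrsim h^2$. The terms containing $\hat Q_k$ differ by $O(h^2)$ in total, as in Lemma 4(b). For small $h$, the two variances therefore differ by at least $ch^2N^\beta=ch^{2-\beta}$. Hence at most one value of $\theta$ can have error $o(h^{2-\beta})$. ∎
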